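\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumerate}

\def\nSAT{\mathrm{\#SAT}}
\def\nBIS{\mathrm{\#BIS}}
\def\listHcol{\textsc{\#List-$H$-Col}}
\def\listHcold#1{\textsc{\#List-$H$-Col}(#1)}
\def\pnsat{\textsc{\#1p1nSat}}
\def\FP{\mathrm{FP}}
\def\numP{\#\mathrm{P}}
\def\NP{\mathrm{NP}}
\DeclareMathOperator{\cut}{cut}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Approximately counting list $H$-colourings]{A short proof of the trichotomy for approximately counting list $H$-colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galanis, Goldberg and Jerrum proved that, for each graph~$H$, approximately counting list $H$-colourings is polynomial-time solvable, $\nBIS$-equivalent or $\nSAT$-equivalent, and they determined which graphs fall into each class. We give a short proof of this theorem, including all of its degree bounds. The original proof of $\nSAT$-hardness constructs a gadget for each of nine kinds of excluded subgraph. We replace these by a single reduction from \textsc{Max-Cut}. The proof needs no excluded subgraph theorems, no automorphisms, and no inapproximability results for the Ising model. All of the graph theory is derived from the definitions.
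\end{abstract}

\maketitle

\section{Overview}\label{sec:intro}

This paper is about the complexity of approximately counting list $H$-colourings. Let $H$ be a fixed undirected graph, with loops allowed, whose vertices we call \emph{colours}. It is \emph{reflexive} if every colour has a loop and \emph{irreflexive} if none does. Suppose that each vertex $v$ of a simple graph~$G$ comes with a \emph{list} $S_v\subseteq V(H)$. A \emph{list $H$-colouring} selects a colour $\sigma(v)\in S_v$ for each~$v$ so that adjacent vertices of~$G$ receive adjacent colours. The counting problem is as follows.
\begin{description}
\item[Name] $\listHcol$.
\item[Instance] A simple graph $G$ with a list $S_v\subseteq V(H)$ at each vertex~$v$.
\item[Output] How many list $H$-colourings the instance has.
\end{description}
We write $\listHcold{\Delta}$ for its restriction to graphs $G$ of maximum degree at most~$\Delta$.

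Feder, Hell and Huang~\cite{FHH} classified the corresponding decision problem, and the complexity of exact counting follows from the work of Dyer and Greenhill~\cite{DG}. Approximate counting was classified by Galanis, Goldberg and Jerrum~\cite{GGJ}. Their result refers to two benchmark problems: $\nSAT$, counting the satisfying assignments of a Boolean formula, and $\nBIS$, counting the independent sets of a bipartite graph. Equivalence is with respect to approximation-preserving reductions. These, and the two graph classes in the statement, are described in Section~\ref{sec:prelim}.

\begin{theorem}[\cite{GGJ}]\label{thm:unbounded}
For a connected graph $H$, with loops allowed, $\listHcol$ is
\begin{enumerate}[(i)]
\item in $\FP$, when $H$ is reflexive and complete, or irreflexive and complete bipartite;
\item $\nBIS$-equivalent, when $H$ is any other reflexive proper interval graph or irreflexive bipartite permutation graph;
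\item $\nSAT$-equivalent, for all remaining $H$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{GGJ}]\label{thm:bounded}
The same classification holds for $\listHcold{\Delta}$ whenever $\Delta\geq6$. Part~(i) holds for every~$\Delta$. If $H$ is reflexive or irreflexive, then part~(iii) holds for every $\Delta\geq3$.
\end{theorem}

Our purpose is to give a simpler proof of these theorems. It is assembled as follows.

\begin{proof}[Proof of Theorems~\ref{thm:unbounded} and~\ref{thm:bounded}]
In part~(i), a reflexive complete graph gives $\prod_v|S_v|$ colourings. For a complete bipartite~$H$, each component of~$G$ can be assigned to the two sides of~$H$ in at most two ways, after which the colours are again chosen independently. Part~(ii) is Lemmas~\ref{lem:BIShard} and~\ref{lem:BISeasy}. In part~(iii), hardness is Lemmas~\ref{lem:mixed} and~\ref{lem:SAThard}, and easiness holds because the problems are in~$\numP$.
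\end{proof}

Most of the work in~\cite{GGJ} goes into part~(iii) for reflexive and irreflexive graphs. That argument starts from the excluded subgraph characterisations of the two classes, which list six graphs and three infinite families of cycles. For each of these it exhibits a path gadget, symmetrises it using an automorphism, and checks a further condition that allows the gadget to be thickened recursively at low degree. It then appeals to the inapproximability of the bounded-degree antiferromagnetic Ising model~\cite{GSV}.

We proceed in three short steps instead. First we try to order the colours; the only possible obstruction is a walk that exchanges two colours, and this walk is already a path gadget (Lemma~\ref{lem:order}). Next we move the two colours until they have a common neighbour and each has a private one (Lemma~\ref{lem:overlap}). Finally we reduce from \textsc{Max-Cut} (Lemma~\ref{lem:SAThard}). The three neighbours let us cancel the bias of the gadget with pendant vertices and split vertices of high degree, so we never need to know what the gadget looks like.

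Several ingredients come from earlier work. Path gadgets, their determinants, and the use of private neighbours to copy a colour are from~\cite{GGJ}. Recovering large cuts by thickening edges is standard; see Jerrum and Sinclair~\cite[Theorem~14]{JS}. The pair graph and the obstruction in Lemma~\ref{lem:order} are due to Hell and Rafiey~\cite{HR}, who prove a more general theorem for digraphs by a much longer argument. Hell, Mohar and Rafiey~\cite{HMR} give versions for our two classes, and Hell and Huang~\cite{HH} used a similar orientation method earlier. So the statement of Lemma~\ref{lem:order} is not new, and we include a brief direct proof. Hell and Rafiey apply their obstruction to minimum cost homomorphisms, where the input may weight the colours freely. Lists do not offer this freedom, and the difference can change the complexity \cite[Section~6]{GGJ}. The main new point here is Lemma~\ref{lem:overlap}, which supplies the weights that we need. The two reductions for part~(ii) are streamlined forms of those in~\cite{GGJ}.

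\section{Complexity- and graph-theoretic preliminaries}\label{sec:prelim}

We use the framework of Dyer, Goldberg, Greenhill and Jerrum~\cite{DGGJ}. An \emph{approximation-preserving} (AP-) reduction from $\Pi$ to $\Pi'$ is a randomised algorithm that approximates $\Pi$ within a factor $e^{\pm\varepsilon}$, in time polynomial in the input size and $1/\varepsilon$, using an oracle that approximates $\Pi'$ to inverse-polynomial accuracy. If there is one, then $\Pi'$ is \emph{$\Pi$-hard} and $\Pi$ is \emph{$\Pi'$-easy}. Two problems are \emph{equivalent} if each reduces to the other. The problem $\pnsat$ asks for the number of satisfying assignments of a conjunction of clauses of the forms $x$, $\neg x$ and $x\Rightarrow y$.

The next lemma lists everything that we import. Each item is also a starting point of~\cite{GGJ}.

\begin{lemma}\label{lem:zero}\leavevmode
\begin{enumerate}[(a)]
\item Every problem in $\numP$ is $\nSAT$-easy. A problem is $\nSAT$-hard if an oracle approximating it allows the size of a maximum cut in a simple graph to be found in randomised polynomial time.
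\item Counting independent sets is $\nSAT$-hard, even on graphs of maximum degree at most~$6$.
\item $\nBIS$ remains $\nBIS$-hard on graphs of maximum degree at most~$6$.
\item $\pnsat$ is $\nBIS$-easy.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), see \cite[Theorem~1 and the proof of Theorem~4]{DGGJ}: \textsc{Max-Cut} is $\NP$-hard~\cite{GJS}, and $\nSAT$ can be approximated with an $\NP$ oracle \cite[Corollary~3.6]{VV}. Item~(b) without the degree bound is \cite[Theorem~3]{DGGJ}. With the bound it is due to Sly \cite[Theorem~2]{Sly}, whose proof is a reduction from \textsc{Max-Cut} as in~(a). Item~(c) is \cite[Corollary~3]{CGGGJSV}, and (d) is \cite[Theorem~5]{DGGJ}.
\end{proof}

\begin{remark}
The degree bounds in (b) and~(c) are in essence two special cases of Theorem~\ref{thm:bounded}, in which $H$ is an edge with one loop or a path with four vertices. They are not needed for Theorem~\ref{thm:unbounded}, or for the assertion about $\Delta\geq3$.
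\end{remark}

A loopless single vertex falls under part~(i), so \emph{from now on $H$ is connected and its edge set $E$ is non-empty}. Thus every neighbourhood $N(a)=\{b:ab\in E\}$ is non-empty. If $H$ is bipartite (and hence irreflexive), its \emph{sides} are the two classes of its bipartition. Otherwise $H$ has just one side, namely~$V(H)$. In either case, two colours $a$ and~$b$ are on the same side exactly when a walk of even length joins them, and we let $\rho(a,b)$ be the least length of such a walk. The neighbours of the colours on one side all lie on a single side.

A \emph{proper interval graph} is the (reflexive) intersection graph of a family of closed real intervals, none properly containing another. An irreflexive graph is a \emph{permutation graph} if there are two linear orders of its vertices such that two vertices are adjacent exactly when the orders disagree about them. We handle both classes through one notion.

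\begin{definition}
A \emph{min-max ordering} of $H$ is a linear order on each side such that
\begin{equation}\label{eq:minmax}
a<b,\quad c<d,\quad ad,bc\in E\qquad\Longrightarrow\qquad ac,bd\in E.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:alpha}
In a min-max ordering, $\alpha(a)=\min N(a)$ is non-decreasing on each side. If $t$ is on the side containing $N(s)$, then $st\in E$ if and only if $\alpha(s)\leq t$ and $\alpha(t)\leq s$.
\end{lemma}

\begin{proof}
If $a<b$ and $\alpha(b)<\alpha(a)$, then \eqref{eq:minmax} puts $\alpha(b)$ in $N(a)$, which is absurd. The two inequalities are clearly necessary for $st\in E$. They are sufficient by the definition of~$\alpha$ if one of them is an equality, and by~\eqref{eq:minmax} if both are strict.
\end{proof}

The following translation is well known \cite{SBS,GHRY}. The short verification is in Section~\ref{sec:app}.

\begin{lemma}\label{lem:classes}
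A reflexive $H$ has a min-max ordering if and only if it is a proper interval graph. A bipartite $H$ has one if and only if it is a permutation graph.
\end{lemma}

\section{$\nSAT$-equivalence}\label{sec:SAT}

In this section we prove the hardness statements in part~(iii). As in~\cite{GGJ}, graphs that have both looped and unlooped colours can be dealt with at once.

\begin{lemma}\label{lem:mixed}
If $H$ is neither reflexive nor irreflexive, then $\listHcold{6}$ is $\nSAT$-hard.
\end{lemma}

\begin{proof}
Some edge joins an unlooped colour $a$ to a looped colour~$b$. When every list is $\{a,b\}$, the only constraint is that the vertices coloured~$a$ are independent. Apply Lemma~\ref{lem:zero}(b).
\end{proof}

\subsection{Invertible pairs}

A \emph{pair} will mean an ordered pair of distinct colours on the same side. The \emph{pair graph} has the pairs as its vertices, with adjacency defined by
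\[
(a,b)\sim(c,d)\quad\Longleftrightarrow\quad
ac,bd\in E\text{, and at least one of $ad$, $bc$ is not in $E$.}
\]
Equivalently, rows $a,b$ and columns $c,d$ of the adjacency matrix of~$H$, taken in that order, form a matrix of determinant~$1$. Reversal, $(a,b)\mapsto(b,a)$, is an automorphism of the pair graph. A pair is \emph{invertible} (``symmetrically invertible'' in~\cite{HR}) if it lies in the same component as its reverse. Reversal then preserves that component, so all pairs in it are invertible.

Colours $a$ and $b$ are \emph{twins} if $N(a)=N(b)$. A pair of twins is an isolated vertex of the pair graph. A pair $(a,b)$ is \emph{incomparable} if neither of $N(a)$ and $N(b)$ contains the other. We shall use the following observation twice.

\begin{lemma}\label{lem:step}
Let $(a,b)$ be a pair with $N(a)\cap N(b)=\emptyset$. For all $a'\in N(a)$ and $b'\in N(b)$, the pair $(a',b')$ is incomparable and adjacent to $(a,b)$. Some such pair has $\rho(a',b')<\rho(a,b)$.
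\end{lemma}

\begin{proof}
The first claim holds because $aa',bb'\in E$ and $ab',ba'\notin E$. For the second, delete both end vertices of a shortest even walk from $a$ to~$b$.
\end{proof}

\begin{lemma}\label{lem:order}
If $H$ has no invertible pair, then it has a min-max ordering.
\end{lemma}

\begin{proof}
Reversal matches each component of the pair graph with a different component. Choose one component from each matched couple, and write $a\to b$ if $(a,b)$ is in a chosen component. The choice is arbitrary, except that we direct twins according to a fixed numbering of the colours. This defines a tournament on each side. It satisfies~\eqref{eq:minmax} with $\to$ in place of~$<$, since a violation would make the chosen pair $(a,b)$ adjacent to the unchosen pair $(d,c)$. It remains to prove transitivity, that is, to rule out a directed triangle $a\to b\to c\to a$.

We claim that the three neighbourhoods of such a triangle are pairwise disjoint. Suppose, say, that $N(a)$ meets $N(b)$, and take any $x\in N(a)\cap N(b)$ and $y\in N(c)$. Since $(b,c)$ is chosen and $(a,c)$ is not, we cannot have both $(a,c)\sim(x,y)$ and $(b,c)\sim(x,y)$. Hence $cx$ is an edge, and so is $ay$ or~$by$. (This is also true if $x=y$.) In other words,
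\[
N(a)\cap N(b)\subseteq N(c)\subseteq N(a)\cup N(b).
\]
In particular every two of the three neighbourhoods meet, so these inclusions hold for each rotation of the triangle. They say that no colour is in exactly two of the neighbourhoods, and none is in exactly one. So $a$, $b$ and $c$ are twins. But twins were directed acyclically, and the claim follows.

Now take a directed triangle with $\rho(a,b)$ as small as possible. Choose $a'\in N(a)$ and $b'\in N(b)$ with $\rho(a',b')<\rho(a,b)$, and any $c'\in N(c)$. Lemma~\ref{lem:step} gives $a'\to b'\to c'\to a'$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:overlap}
Suppose that $H$ is reflexive and not a proper interval graph, or irreflexive and not a bipartite permutation graph. Then there are an invertible pair $(a,b)$ and colours
\[
a'\in N(a)\setminus N(b),\qquad b'\in N(b)\setminus N(a),\qquad c\in N(a)\cap N(b).
\]
\end{lemma}

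\begin{proof}
It is enough to find an incomparable invertible pair, because by Lemma~\ref{lem:step} such a pair with $\rho(a,b)$ minimum has a common neighbour.

If $H$ is irreflexive and not bipartite, any edge $ab$ will do: $(a,b)$ is an incomparable pair and $(a,b)\sim(b,a)$. Otherwise $H$ is reflexive or bipartite, and Lemmas~\ref{lem:classes} and~\ref{lem:order} provide an invertible pair $(a,b)$.

Suppose that $H$ is reflexive, and take a neighbour $(s,t)$ of $(a,b)$. Reversing both pairs if necessary, we have $at\notin E$. Because of the loops, $(a,t)$ is an incomparable pair adjacent to~$(a,b)$.

Suppose that $H$ is bipartite, and take a walk from $(a,b)$ to $(b,a)$ in the pair graph. Each step changes side, so its length is even. If no pair $(s,t)$ on it is incomparable, then each is either \emph{rising}, with $N(s)\subsetneq N(t)$, or \emph{falling}, with $N(s)\supsetneq N(t)$. Adjacent pairs $(s,t)\sim(s',t')$ cannot both be rising, since $ss'\in E$ would then force $ts',st'\in E$. By reversal, they cannot both be falling. So the types alternate, and $(a,b)$ has the same type as $(b,a)$, which is absurd.
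\end{proof}

\subsection{The reduction from maximum cut}

\begin{lemma}\label{lem:SAThard}
If $H$ is as in Lemma~\ref{lem:overlap}, then $\listHcold{3}$ is $\nSAT$-hard.
\end{lemma}

\begin{proof}
Take $a,b,a',b',c$ from Lemma~\ref{lem:overlap}. Since $(a,b)\sim(a',c)$, the pair graph contains a walk of the form
\[
(a,b),\ (a',c),\ (a,b),\ \ldots,\ (b,a).
\]
The gadget is a path whose successive vertices have these pairs as their lists. For $s,t\in\{a,b\}$, let $D_{st}$ be the number of its colourings that begin with~$s$ and end with~$t$. Multiplying the $2\times2$ submatrices of the adjacency matrix along the walk gives
\[
\begin{pmatrix}D_{ab}&D_{aa}\\D_{bb}&D_{ba}\end{pmatrix}
=\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\1&1\end{pmatrix}M
=\begin{pmatrix}2&1\\1&1\end{pmatrix}M,
\]
where $M$ is non-negative and has determinant~$1$. So every $D_{st}$ is positive, and
\[
\theta=\frac{D_{ab}D_{ba}}{D_{aa}D_{bb}}>1.
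\]
Note that $D_{st}D_{ts}$ equals $D_{ss}D_{tt}$ if $s=t$, and $\theta D_{ss}D_{tt}$ if $s\neq t$. Assume that $D_{aa}\leq D_{bb}$; otherwise exchange the roles of $a,a'$ and $b,b'$ in what follows.

Let $G$ be a simple graph with $n$ vertices, $m$ edges, degrees $d(v)$ and maximum cut size~$\mu$. Let $k$ be the least integer with $\theta^k>4^{n+1}$. Give each vertex of~$G$ the list $\{a,b\}$, and replace each edge by $2k$ copies of the gadget joining its ends, $k$ in each direction. Then attach to each $v\in V(G)$
\[
\ell_v=\bigl\lfloor k\,d(v)\log_2(D_{bb}/D_{aa})\bigr\rfloor
\]
pendant vertices with list $\{a',c\}$. As $k=O(n)$, this instance can be built in polynomial time. Let $Z$ be the number of its list $H$-colourings.

A pendant vertex has two available colours if its neighbour is coloured~$a$, and one if its neighbour is coloured~$b$. So a map $\sigma:V(G)\to\{a,b\}$ that cuts $\cut(\sigma)$ edges of~$G$ extends to exactly
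\[
\theta^{k\cut(\sigma)}\prod_{v:\,\sigma(v)=a}2^{\ell_v}D_{aa}^{k\,d(v)}\prod_{v:\,\sigma(v)=b}D_{bb}^{k\,d(v)}
\]
colourings. By the choice of $\ell_v$, the factor belonging to $v$ is between $\frac12D_{bb}^{k\,d(v)}$ and $D_{bb}^{k\,d(v)}$, whatever its colour. Summing over the $2^n$ maps~$\sigma$ gives
\[
2^{-n}\theta^{k\mu}\leq Z/D_{bb}^{2km}\leq2^n\theta^{k\mu}.
\]
Since $\theta^k>4^{n+1}$, any estimate of $Z$ within a factor of~$2$ determines~$\mu$.

Finally, only the vertices of $G$ can have degree $r>3$ in this instance. Replace each such vertex by a path $v_1,w_1,v_2,\ldots,w_{r-1},v_r$, and attach one of its $r$ edges to each~$v_i$. Give each $v_i$ the list $\{a,b\}$ and each $w_i$ the list $\{a',b'\}$. The only colourings of this path are $a,a',a,\ldots,a$ and $b,b',b,\ldots,b$. So $Z$ is unchanged, and the maximum degree is now at most~$3$. Lemma~\ref{lem:zero}(a) completes the proof.
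\end{proof}

\section{$\nBIS$-hardness}

\begin{lemma}\label{lem:BIShard}
Unless $H$ is reflexive and complete, or irreflexive and complete bipartite, $\listHcold{6}$ is $\nBIS$-hard.
\end{lemma}

\begin{proof}
If every walk of length three in $H$ has adjacent ends, then by induction so does every walk of odd length. This makes $H$ complete bipartite if it is bipartite, and reflexive and complete if it is not. So there is a walk $a,b,c,d$ with $ad\notin E$; in particular $a\neq c$ and $b\neq d$.

Given a bipartite graph of maximum degree at most~$6$, use the list $\{a,c\}$ on the left and $\{b,d\}$ on the right. The only constraint is that the left vertices coloured~$a$ and the right vertices coloured~$d$ together form an independent set. So colourings correspond bijectively to independent sets, and Lemma~\ref{lem:zero}(c) applies.
\end{proof}

\section{$\nBIS$-easiness}

We encode colours by thresholds, as in \cite{ApproxCSP} and~\cite{GGJ}. The edge clauses below have the same form as the least-neighbour constraints in the linear program of~\cite{HMNR}.

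\begin{lemma}\label{lem:BISeasy}
For every reflexive proper interval graph or irreflexive bipartite permutation graph~$H$, the problem $\listHcol$ is $\nBIS$-easy.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:classes}, we can fix a min-max ordering of~$H$. Suppose first that the instance $G$ is connected. Prescribe for each vertex $v$ the side $Q_v$ that is to contain its colour, with adjacent vertices on opposite sides if $H$ is bipartite. There are at most two such prescriptions, and we express the number of colourings~$\sigma$ obeying each as an instance of $\pnsat$.

For $a\in Q_v$, introduce a variable $x_{v,a}$, meaning $\sigma(v)\geq a$. Write $a^+$ for the successor of~$a$, and read $x_{v,a^+}$ as ``false'' if $a=\max Q_v$. The clauses are
\begin{enumerate}[(a)]
\item $x_{v,\min Q_v}$, and $x_{v,a^+}\Rightarrow x_{v,a}$, for each $v$ and each $a<\max Q_v$;
\item $x_{v,a}\Rightarrow x_{v,a^+}$, for each $v$ and each $a\in Q_v\setminus S_v$;
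\item $x_{u,a}\Rightarrow x_{v,\alpha(a)}$, for each edge $uv$ of $G$, taken in both directions, and each $a\in Q_u$.
\end{enumerate}
Assignments satisfying (a) correspond bijectively to maps $\sigma$ with $\sigma(v)\in Q_v$ for all~$v$. The clauses~(b) say that $\sigma(v)\in S_v$. Since $\alpha$ is non-decreasing, the clauses~(c) say that $\alpha(\sigma(u))\leq\sigma(v)$ and $\alpha(\sigma(v))\leq\sigma(u)$. By Lemma~\ref{lem:alpha}, this means that $\sigma(u)\sigma(v)\in E$.

For an arbitrary $n$-vertex instance, the answer is therefore a product, over the components, of sums of at most two values of $\pnsat$. It suffices to approximate each value within a factor $e^{\pm\varepsilon/n}$, so the result follows from Lemma~\ref{lem:zero}(d).
\end{proof}

\section{Appendix: orderings of the two graph classes}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:classes}]
\emph{Reflexive graphs.} Intervals $[l_a,r_a]$, none properly containing another, can be ordered so that both endpoints are non-decreasing. Under the hypotheses of~\eqref{eq:minmax} we have $l_a\leq l_b\leq r_c\leq r_d$ and $l_c\leq l_d\leq r_a\leq r_b$, so $ac,bd\in E$.

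Conversely, number the colours $1,2,\ldots$ along a min-max ordering, noting that $\alpha(s)\leq s$. Represent $s$ by the interval $[\alpha(s)-\frac1{s+1},\,s]$. Both endpoints are strictly increasing in~$s$, so no interval contains another. For $s<t$, the two intervals meet exactly when $\alpha(t)\leq s$, which by Lemma~\ref{lem:alpha} means that $st\in E$.

\smallskip
\emph{Bipartite graphs.} Given two orders representing $H$ as a permutation graph, write $a<b$ if $a$ precedes $b$ in both. This is a partial order in which distinct colours are comparable exactly when they are non-adjacent, so it is linear on each side. Assume the hypotheses of~\eqref{eq:minmax}. Either of $a<c$ and $b<d$ would give $a<d$, and either of $c<a$ and $d<b$ would give $c<b$. Both conclusions are false, so $ac,bd\in E$.

Conversely, take a min-max ordering of the sides $X$ and~$Y$. Form $<_1$ from the order on~$Y$ by inserting each $x\in X$ just before $\alpha(x)$, with colours inserted at the same place keeping their order. Form $<_2$ in the same way with $X$ and $Y$ exchanged. Since $\alpha$ is non-decreasing, both orders extend the given order on each side. For $x\in X$ and $y\in Y$, Lemma~\ref{lem:alpha} says that $xy\in E$ exactly when $x<_1y$ and $y<_2x$. The opposite disagreement cannot occur: it would mean that $y<\alpha(x)$ and $x<\alpha(y)$, whence $x<\alpha(y)\leq\alpha(\alpha(x))\leq x$.
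\end{proof}

\begin{thebibliography}{99}

\bibitem{CGGGJSV}
J.-Y. Cai, A. Galanis, L. A. Goldberg, H. Guo, M. Jerrum, D. \v{S}tefankovi\v{c} and E. Vigoda.
\#BIS-hardness for 2-spin systems on bipartite bounded degree graphs in the tree non-uniqueness region.
\emph{J. Comput. System Sci.}, 82:690--711, 2016.

\bibitem{ApproxCSP}
X. Chen, M. Dyer, L. A. Goldberg, M. Jerrum, P. Lu, C. McQuillan and D. Richerby.
The complexity of approximating conservative counting CSPs.
\emph{J. Comput. System Sci.}, 81:311--329, 2015.

\bibitem{DGGJ}
M. Dyer, L. A. Goldberg, C. Greenhill and M. Jerrum.
The relative complexity of approximate counting problems.
\emph{Algorithmica}, 38:471--500, 2004.

\bibitem{DG}
M. Dyer and C. Greenhill.
The complexity of counting graph homomorphisms.
\emph{Random Structures Algorithms}, 17:260--289, 2000.

\bibitem{FHH}
T. Feder, P. Hell and J. Huang.
Bi-arc graphs and the complexity of list homomorphisms.
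\emph{J. Graph Theory}, 42:61--80, 2003.

\bibitem{GGJ}
A. Galanis, L. A. Goldberg and M. Jerrum.
A complexity trichotomy for approximately counting list $H$-colourings.
\emph{ACM Trans. Comput. Theory}, 9(2), 2017. arXiv:1602.03985.

\bibitem{GSV}
A. Galanis, D. \v{S}tefankovi\v{c} and E. Vigoda.
Inapproximability of the partition function for the antiferromagnetic Ising and hard-core models.
\emph{Combin. Probab. Comput.}, 25:500--559, 2016.

\bibitem{GJS}
M. R. Garey, D. S. Johnson and L. Stockmeyer.
Some simplified NP-complete graph problems.
\emph{Theoret. Comput. Sci.}, 1:237--267, 1976.

\bibitem{GHRY}
G. Gutin, P. Hell, A. Rafiey and A. Yeo.
A dichotomy for minimum cost graph homomorphisms.
\emph{European J. Combin.}, 29:900--911, 2008.

\bibitem{HH}
P. Hell and J. Huang.
Lexicographic orientation and representation algorithms for comparability graphs, proper circular arc graphs, and proper interval graphs.
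\emph{J. Graph Theory}, 20:361--374, 1995.

\bibitem{HMNR}
P. Hell, M. Mastrolilli, M. Nevisi and A. Rafiey.
Approximability and inapproximability of minimum cost homomorphism.
arXiv:2612.17749, 2026.

\bibitem{HMR}
P. Hell, B. Mohar and A. Rafiey.
Ordering without forbidden patterns.
In \emph{Proc. ESA}, 2014. Full version: arXiv:1408.1461.

\bibitem{HR}
P. Hell and A. Rafiey.
Duality for min-max orderings and dichotomy for min cost homomorphisms.
arXiv:0907.3016, 2009.

\bibitem{JS}
M. Jerrum and A. Sinclair.
Polynomial-time approximation algorithms for the Ising model.
\emph{SIAM J. Comput.}, 22:1087--1116, 1993.

\bibitem{Sly}
A. Sly.
Computational transition at the uniqueness threshold.
In \emph{Proc. 51st FOCS}, pages 287--296, 2010.

\bibitem{SBS}
J. Spinrad, A. Brandst\"adt and L. Stewart.
Bipartite permutation graphs.
\emph{Discrete Appl. Math.}, 18:279--292, 1987.

\bibitem{VV}
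L. G. Valiant and V. V. Vazirani.
NP is as easy as detecting unique solutions.
\emph{Theoret. Comput. Sci.}, 47:85--93, 1986.

\end{thebibliography}

\end{document}
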